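\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\TFF}{TFF}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\bL}{\mathbf L}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title{Plane curves, arc diagrams, and tight fusion frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bownik, Luoto and Richmond proved that a tight fusion frame (TFF) with prescribed ranks exists exactly when a certain Littlewood--Richardson coefficient is nonzero. We replace this test by two explicit characterizations, valid for all ranks and dimensions. The first is one system of linear equations: a TFF exists if and only if a plane curve with a given Newton triangle has the ranks as lower bounds for its multiplicities at given points of a hyperbola. The second produces all TFF sequences at once, including the maximal ones, from noncrossing arc diagrams. We also confirm the conjecture of those authors on when there is only one maximal TFF sequence.
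\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Subspaces $W_1,\dots,W_K$ of $\mathbb R^N$ form a \emph{tight fusion frame} (TFF) with bound $\alpha$ if their orthogonal projections satisfy
\[
P_1+\dots+P_K=\alpha\mathbf I .
\]
The notion goes back to Casazza and Kutyniok \cite{CK}. The ranks $L_i=\dim W_i$ add up to $M=\alpha N$. Listed in decreasing order, they form a partition $\bL$ of $M$, called a \emph{TFF sequence}. We write $\TFF(\alpha,N)$ for the set of these partitions. It is closed downward in the majorization order $\preccurlyeq$ by \cite[Theorem 2.3]{BLR}, so it is determined by its maximal elements.

\begin{problem}\label{problem}
For $\alpha>1$ and $\alpha N\in\mathbb N$, describe $\TFF(\alpha,N)$ and its maximal elements explicitly.
\end{problem}

Casazza, Fickus, Mixon, Wang and Zhou \cite{CFMWZ} settled the case of equal ranks, and the spectral tetris construction \cite{CFHWZ} reaches some sequences of unequal ranks. Massey, Ruiz and Stojanoff \cite{MRS} expressed existence through the Horn--Klyachko inequalities. The main theorem of Bownik, Luoto and Richmond \cite[Theorem 4.3]{BLR}, which rests on \cite{Kl,KT}, states that
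\begin{equation}\label{LR}
\bL\in\TFF(\alpha,N)\iff c\big((N^{L_1}),\dots,(N^{L_K});(M^N)\big)\ne0 .
\end{equation}
To apply \eqref{LR} one searches for a tableau with $MN$ boxes, or solves a linear program \cite{DM}. The recursive algorithms for quiver representations in \cite{Sc,DW} can also be used. All these methods test one sequence at a time. The tables of maximal sequences in \cite{BLR}, for $N\le 9$, needed brute force in part.

We give two answers to Problem \ref{problem}. The first removes all inequalities from the test. Fix any $K$ distinct points on the hyperbola $uv=1$. Theorem \ref{th:curve} says that $\bL\in\TFF(\alpha,N)$ if and only if some polynomial $v^N+\cdots$, with exponents in the triangle with vertices $(0,0)$, $(M-N,0)$, $(0,N)$, vanishes to order at least $L_i$ at the $i$th point. Existence is thus decided by Gaussian elimination.

The second answer does not require a candidate $\bL$. Suppose for simplicity that $\gcd(M,N)=1$, and mark the points $\lceil j\alpha\rceil$, $0\le j<N$, among $0,1,\dots,M$. Draw the arc $[0,M]$ and further noncrossing arcs, with distinct endpoints, each from a marked point to a later unmarked one. Assign each of the $M$ unit cells to an arc above it, and let $\lambda$ be the resulting partition of $M$. Theorem \ref{th:arcs} says that the TFF sequences are exactly the partitions majorized by the conjugates of these $\lambda$. It also covers $\gcd(M,N)>1$.

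Both proofs start from the link between frames and stability due to King \cite{Ki} and Klyachko \cite{Kl}. As far as we know, Theorem \ref{th:curve} is new. Its polynomial is a specialized Caldero--Chapoton character \cite{CC}, and it is close in spirit to the correspondence between quiver moduli and counts of rational curves \cite{GPS,RW}. The proof of Theorem \ref{th:arcs} uses Reineke's wall-crossing theorem \cite{Re2} and the compatible gradings of Lee, Li and Zelevinsky \cite{LLZ} and Rupel \cite{Ru}. The counting identity behind it is, in substance, a case of the tight grading formula of Burcroff, Lee and Mou \cite{BLM}. We prove the case we need directly. Our contribution there is to turn it into a classification of TFF sequences by arcs.

Section \ref{S2} collects facts about stability. Sections \ref{S3} and \ref{S4} prove the two characterizations. In Section \ref{S5} we determine $\TFF(2-1/N,N)$ for every $N$, show that the case $\gcd(M,N)>1$ does not reduce to the coprime one, and prove the conjecture stated after \cite[Theorem 3.4]{BLR}. As in \cite{BLR}, all frames are unweighted, and the criteria give existence rather than formulas for the projections. References to \cite{BLR} follow its arXiv version of December 2011.

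\section{Basic stability results}\label{S2}

It is convenient to allow ranks that are zero or out of order.

\begin{definition}
A \emph{type} is an integer vector $d=(N;L_1,\dots,L_K)=(N;\bL)$ with $N\ge1$ and $0\le L_i\le N$. We put $M=\sum_i L_i$ and call $\alpha=M/N$ the \emph{slope} of $d$. The type is \emph{tight} if there are orthogonal projections on $\mathbb R^N$ of ranks $L_i$ with sum $\alpha\mathbf I$. For two types we set
\[
\langle d,d'\rangle=NN'+\bL\cdot\bL'-MN'.
\]
\end{definition}

Taking orthogonal sums shows that a sum of tight types of equal slope is tight.

A \emph{system} of type $d$ over a field is an $N$-dimensional space $V$ with subspaces $W_i$ of dimensions $L_i$. A subspace $U\subset V$ defines the subsystem $(U;U\cap W_i)$ and the quotient system $(V/U;(W_i+U)/U)$, whose types add up to $d$. The system is \emph{semistable} if
\begin{equation}\label{ss}
\sum_{i=1}^K\dim(U\cap W_i)\le\alpha\dim U\qquad\text{for all }U\subset V,
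\end{equation}
and \emph{stable} if the inequality is strict for $0\ne U\ne V$.

We use the following standard facts, see \cite{Ki,Re1}. Every system has a unique \emph{Harder--Narasimhan flag} $0=V_0\subset\dots\subset V_r=V$, whose factors $V_j/V_{j-1}$ are semistable with strictly decreasing slopes. By uniqueness, semistability over a finite field is unaffected by passing to the algebraic closure. The systems of type $d$ on the standard space are the points of $R_d=\prod_i\Gr(L_i,N)$. The semistable ones form an open subscheme $R_d^{ss}$, defined over $\mathbb Z$.

\begin{proposition}\label{pr:king}
For a type $d$ the following are equivalent:
\begin{enumerate}
\item $d$ is tight;
\item a semistable system of type $d$ exists over $\mathbb C$;
\item one exists over some finite field;
\item one exists over some algebraically closed field.
\end{enumerate}
\end{proposition}

\begin{proof}
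The scheme $R_d$ is irreducible, flat and of finite type over $\mathbb Z$. So each of (2), (3), (4) says that $R_d^{ss}$ is nonempty. Given (1), complexify the frame. Then \eqref{ss} follows from $\dim(U\cap W_i)\le\operatorname{trace}(P_UP_i)$.

Assume (2). If equality holds in \eqref{ss} for some $0\ne U\ne V$, the subsystem and the quotient are semistable of slope $\alpha$, and (1) follows by induction on $N$. Otherwise the system is stable. By \cite[Proposition 6.5]{Ki}, $V$ then has a hermitian inner product for which the projections onto the $W_i$ add up to $\alpha\mathbf I$. Spectra realized by hermitian matrices $A,B,A+B$ are also realized by real symmetric ones \cite[Theorem 3]{Fu}. Applying this to the successive partial sums gives (1).
\end{proof}

\begin{lemma}\label{lem:HN}
Let $d_j=(N_j;\bL_j)$, $1\le j\le r$, be tight types with strictly decreasing slopes and sum $d$. A point of $R_d$ whose Harder--Narasimhan factors have these types is the same as a flag with steps $N_1,\dots,N_r$, a semistable system of type $d_j$ on each step, and a point of an affine space of dimension
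\[
\sum_{j<k}(N_jM_k-\bL_j\cdot\bL_k).
\]
Over $\mathbb C$, this stratum of $R_d$ has codimension $-\sum_{j<k}\langle d_j,d_k\rangle$.
\end{lemma}

\begin{proof}
Split the flag as $V=\bigoplus_j U_j$. A subspace $W_i$ with given graded pieces $W_{j,i}\subset U_j$ corresponds to an arbitrary family of linear maps $W_{k,i}\to U_j/W_{j,i}$, $j<k$. This gives the first claim. Next, $\dim R_d=N^2-\langle d,d\rangle$, the flags form a variety of dimension $\sum_{j<k}N_jN_k$, and $N_jM_k-\bL_j\cdot\bL_k=N_jN_k-\langle d_k,d_j\rangle$. Hence the stratum has dimension $N^2-\langle d,d\rangle+\sum_{j<k}\langle d_j,d_k\rangle$.
\end{proof}

\section{A characterization of tight fusion frames by plane curves}\label{S3}

Fix distinct nonzero complex numbers $z_1,\dots,z_K$.

\begin{theorem}\label{th:curve}
Let $N\ge L_1\ge\dots\ge L_K\ge1$, let $M=\sum_i L_i>N$, and put $\alpha=M/N$. The following are equivalent:
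\begin{enumerate}
\item $\bL\in\TFF(\alpha,N)$.
\item There is a polynomial
\[
G(u,v)=v^N+\sum_{k=0}^{N-1}\ \sum_{0\le j\le(\alpha-1)(N-k)}c_{jk}\,u^jv^k
\]
that vanishes to order at least $L_i$ at $(z_i,1/z_i)$ for every $i$.
\end{enumerate}
\end{theorem}

The proof is easier in other coordinates. We call $F\in\mathbb C[x,y]$ a \emph{witness} for a type $d$ of any slope $\alpha\ge0$ if
\begin{itemize}
\item[(W1)] $F=y^N+\sum_{k<N}F_k(x)y^k$ with $\deg F_k\le\alpha(N-k)$;
\item[(W2)] $F$ vanishes to order at least $L_i$ at $(z_i,0)$ for every $i$;
\item[(W3)] $F$ vanishes to order at least $N$ at $(0,-1)$.
\end{itemize}
Expand $F=\sum b_{lk}x^l(1+y)^k$. Then (W1) and (W3) say that $b_{0N}=1$ and that only terms with $N-k\le l\le\alpha(N-k)$ and $k\le N$ occur. So the formula
\[
F(x,y)=x^NG\Big(x,\frac{1+y}x\Big)
\]
identifies the witnesses for $(N;\bL)$ with the polynomials in Theorem \ref{th:curve}(2). Every witness has $F(0,y)=(1+y)^N$, so $F_0(0)=1$. With (W1) and (W2) this forces
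\begin{equation}\label{F0}
F_0(x)=\prod_{i=1}^K(1-x/z_i)^{L_i}.
\end{equation}

\begin{lemma}\label{lem:witness}
Every tight type has a witness.
\end{lemma}

\begin{proof}
Take a semistable complex system $(V;W_i)$ of type $d$. We integrate constructible functions with respect to the Euler characteristic $\chi$, for which Fubini's theorem holds. Since $\chi(\Gr(k,n))=\binom nk$, the integral of $s^{\dim U}$ over all subspaces $U$ of $\mathbb C^n$ is $(1+s)^n$. Put
\[
F(x,y)=\int_{U\subset V}y^{N-\dim U}\prod_{i=1}^K(1-x/z_i)^{\dim(U\cap W_i)}\,d\chi .
\]
Then (W1) follows from \eqref{ss}, and (W2) from $\dim(U\cap W_i)+N-\dim U\ge L_i$. To get (W3), write the $i$th factor as an integral over the subspaces $W_i'\subset U\cap W_i$, and integrate over $U\supset\sum_iW_i'$ first. This gives
\[
F(x,y)=\int_{(W_i'\subset W_i)_i}(1+y)^{N-\dim\sum_iW_i'}\prod_{i=1}^K(-x/z_i)^{\dim W_i'}\,d\chi .
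\]
Every integrand vanishes to order at least $N$ at $(0,-1)$.
\end{proof}

\begin{lemma}\label{lem:bezout}
If $d$ and $d'$ have witnesses and their slopes satisfy $\alpha>\alpha'$, then $\langle d,d'\rangle\le0$.
\end{lemma}

\begin{proof}
Let $F,F'$ be the witnesses, and let $y_1(x),\dots,y_N(x)$ be the roots of $F(x,\cdot)$. As $x\to\infty$, each root is $O(|x|^\alpha)$ by (W1), and their product has exact order $|x|^{\alpha N}$ by \eqref{F0}. So each root has exact order $|x|^\alpha$. Since $\alpha'<\alpha$, it follows that $F'(x,y_j(x))\sim y_j(x)^{N'}$. Thus the resultant $\prod_jF'(x,y_j(x))$ is a nonzero polynomial of degree $MN'$.

Its order at a point $x_0$ is the sum of the intersection multiplicities of $F$ and $F'$ on the line $x=x_0$. Each of these is at least the product of the two vanishing orders. By (W2) and (W3) we get $MN'\ge\bL\cdot\bL'+NN'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:curve}]
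Lemma \ref{lem:witness} gives (1)$\Rightarrow$(2). Conversely, suppose that $d=(N;\bL)$ has a witness but is not tight. One of the finitely many Harder--Narasimhan strata of $R_d(\mathbb C)$ has codimension zero. Let $d_1,\dots,d_r$ be its types, with slopes $\alpha_j$. By Proposition \ref{pr:king} we have $r\ge2$, so $\alpha_1>\alpha>\alpha_r$.

Each $d_j$ is tight and hence has a witness. Lemma \ref{lem:bezout} gives $\langle d_j,d_k\rangle\le0$ for $j<k$, and then Lemma \ref{lem:HN} gives
\begin{equation}\label{orth}
\langle d_j,d_k\rangle=0\qquad\text{for all }j<k.
\end{equation}
Now apply Lemma \ref{lem:bezout} to the pairs $(d_1,d)$ and $(d,d_r)$. By \eqref{orth},
\[
\langle d_1,d_1\rangle=\langle d_1,d\rangle\le0,\qquad
\langle d_r,d_r\rangle=\langle d,d_r\rangle\le0 .
\]
In terms of Euclidean norms, this says
\[
\|\bL_1\|^2\le(\alpha_1-1)N_1^2,\qquad
\|\bL_r\|^2\le(\alpha_r-1)N_r^2<(\alpha_1-1)N_r^2 .
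\]
As $\alpha_1>1$, the Cauchy--Schwarz inequality yields $\bL_1\cdot\bL_r<(\alpha_1-1)N_1N_r$. That is, $\langle d_1,d_r\rangle<0$, contrary to \eqref{orth}.
\end{proof}

\begin{remark}
With $z_i=i$, condition (2) is a rational linear system with $O(M^2)$ equations and unknowns. By \eqref{F0}, the coefficient of $u^{M-N}$ in a solution is nonzero. Hence Naimark duality \cite[Theorem 2.6]{BLR}, which replaces $N$ by $M-N$, amounts to exchanging $u$ and $v$.
\end{remark}

\section{A characterization of tight fusion frames by arc diagrams}\label{S4}

\begin{definition}
Let $m>n\ge1$ be integers and $\alpha=m/n$. A \emph{marking} is a set $C=\{c_0,\dots,c_{n-1}\}$ such that, for some $0\le s<n$,
\[
c_j=\lceil j\alpha\rceil\quad\text{for }j\le s,\qquad
c_j=\lfloor j\alpha\rfloor+1\quad\text{for }j>s .
\]
We have $0=c_0<\dots<c_{n-1}<m$. If $\gcd(m,n)=1$, there is only one marking.

An \emph{arc diagram} of size $(m,n)$ is a marking together with a family of intervals $[k,l]\subset[0,m]$, called \emph{arcs}, such that
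\begin{itemize}
\item[(i)] $k\in C$ and $l\in\mathbb Z\setminus C$ for each arc;
\item[(ii)] any two arcs are nested or disjoint, and have no common endpoint;
\item[(iii)] $[0,m]$ is an arc.
\end{itemize}
A \emph{loading} assigns each of the $m$ cells $[i-1,i]$ to an arc containing it. The \emph{load} of an arc is the number of cells assigned to it. The nonzero loads form a partition of $m$, the \emph{shape} of the loaded diagram.
\end{definition}

We write $\lambda'$ for the conjugate of a partition $\lambda$.

\begin{theorem}\label{th:arcs}
Let $\bL$ be a partition of $M>N$ with $L_1\le N$, and put $\alpha=M/N$. The following are equivalent:
\begin{enumerate}
\item $\bL\in\TFF(\alpha,N)$.
\item There are loaded arc diagrams of sizes $(\alpha n_1,n_1),\dots,(\alpha n_p,n_p)$, with $n_1+\dots+n_p=N$, such that $\bL\preccurlyeq\lambda'$, where $\lambda$ consists of the parts of all their shapes.
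\end{enumerate}
In particular, the maximal TFF sequences are the maximal elements among these partitions $\lambda'$. If $\gcd(M,N)=1$, then $p=1$.
\end{theorem}

We compute one power series in two ways, first from semistable systems and then from arc diagrams. Let $e_k$ be the elementary symmetric polynomials in $t_1,\dots,t_K$, let $e_\lambda=\prod_je_{\lambda_j}$, and put
\[
P(x)=\prod_{i=1}^K(1+t_ix)=\sum_{k\ge0}e_kx^k,\qquad
\cR=\mathbb Q[t_1,\dots,t_K][[x,y]].
\]
A type $d$ has the monomial $\bx^d=t^{\bL}x^My^N$. Fix a rational number $\alpha>1$. Let $\cR_+$, $\cR_0$, $\cR_-$ consist of the series without constant term in which every $x^my^n$ has $m-\alpha n$ positive, zero, or negative, respectively.

\subsection{Counting semistable systems}

All automorphisms of $\cR$ below are continuous and fix the $t_i$. An automorphism has \emph{class} $\epsilon\in\{+,0,-\}$ if it multiplies both $x$ and $y$ by elements of $1+\cR_\epsilon$. Each class is a group. Define an automorphism $T$ by
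\begin{equation}\label{T}
T(x)=x\,(1+P(x)y),\qquad T(y)=\frac{P(x)\,y}{P(T(x))} .
\end{equation}
Call a tight type \emph{indecomposable} if it is not a sum of two tight types of the same slope. The next result is a form of Reineke's theorem \cite{Re2}; see also \cite{KS}.

\begin{proposition}\label{pr:wall}
We have $T=T_+\circ T_0\circ T_-$, where $T_\pm$ has class $\pm$ and
\[
T_0(x)=x\exp(H),\qquad T_0(y)=y\exp(-\alpha H),\qquad H=\sum_dh_d\,\bx^d .
\]
The sum runs over the tight types of slope $\alpha$, and $h_d>0$ if $d$ is indecomposable.
\end{proposition}

\begin{proof}
For a type $d$ and a prime power $q$, put
\[
\nu(d)=\binom N2+\sum_i\binom{L_i}2,\qquad
a_d=q^{\nu(d)}\frac{|R_d(\FF_q)|}{|GL_N(\FF_q)|},
\]
and define $a_d^{ss}$ in the same way from $R_d^{ss}$. If $d=d_1+\dots+d_r$, then $\nu(d)=\sum_j\nu(d_j)+\sum_{j<k}(N_jN_k+\bL_j\cdot\bL_k)$. So Lemma \ref{lem:HN} gives
\begin{equation}\label{rec}
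a_d=\sum q^{\sum_{j<k}N_jM_k}\,a^{ss}_{d_1}\cdots a^{ss}_{d_r},
\end{equation}
summed over all decompositions of $d$ with strictly decreasing slopes. By induction, $a_d^{ss}$ is a rational function of $q$. By Proposition \ref{pr:king}, it is nonzero exactly when $d$ is tight.

Let $\cQ$ be the ring of formal series in $x,y$, subject to $yx=qxy$, with coefficients in $\mathbb Q(q)[t_1,\dots,t_K]$. Define $\cQ_+,\cQ_0,\cQ_-$ as for $\cR$. Then \eqref{rec} gives
\[
A:=1+\sum_da_d\,\bx^d=A_+A_0A_-,\qquad
A_\pm\in1+\cQ_\pm,\qquad
A_0=1+\sum_{\text{slope }\alpha}a_d^{ss}\,\bx^d .
\]
Put $w=P(x)y$. The $q$-binomial theorem shows that
\[
A=\sum_{n\ge0}\frac{P(x)P(qx)\cdots P(q^{n-1}x)\,y^n}{(q-1)\cdots(q^n-1)}
=\sum_{n\ge0}\frac{w^n}{(q-1)\cdots(q^n-1)}=:E(w).
\]
We have $E(qw)=(1+w)E(w)$ and $wx=qxw$. Therefore
\begin{equation}\label{conj}
\log A=\sum_{k\ge1}\frac{(-1)^{k-1}w^k}{k(q^k-1)},\qquad
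AxA^{-1}=x(1+w),\qquad AwA^{-1}=w .
\end{equation}

Let $\cQ'\subset\cQ$ be the subring of series whose coefficients are regular at $q=1$. Its quotient by $q-1$ is $\cR$. Let $\mathfrak g$ consist of the series in $(q-1)^{-1}\cQ'$ without constant term. Commutators in $\cQ'$ are divisible by $q-1$, so $\mathfrak g$ is a Lie algebra, and it is the direct sum of its subalgebras $\mathfrak g_\epsilon=\mathfrak g\cap\cQ_\epsilon$. By the Campbell--Hausdorff formula and induction on the degree, every element of $\exp\mathfrak g$ lies in $\exp\mathfrak g_+\exp\mathfrak g_0\exp\mathfrak g_-$. This applies to $A$ by \eqref{conj}. Factorizations in $(1+\cQ_+)(1+\cQ_0)(1+\cQ_-)$ are unique, so $A_\epsilon\in\exp\mathfrak g_\epsilon$.

Conjugation by $A_\epsilon$ therefore preserves $\cQ'$ and induces an automorphism $T_\epsilon$ of $\cR$ of class $\epsilon$. By \eqref{conj}, conjugation by $A$ induces $T$. Hence $T=T_+\circ T_0\circ T_-$.

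Write $\log A_0=(q-1)^{-1}\sum_db_d\,\bx^d$. The $b_d$ are regular at $q=1$, and only tight types of slope $\alpha$ occur. Monomials of slope $\alpha$ commute with each other, while $\bx^dx=q^Nx\,\bx^d$ and $\bx^dy=q^{-M}y\,\bx^d$. This gives the formulas for $T_0$, with $h_d=Nb_d(1)$.

Finally, let $d$ be indecomposable. Then $b_d=(q-1)a_d^{ss}$. Over any algebraically closed field, every semistable system of type $d$ is stable. So $PGL_N$ acts freely on $R_d^{ss}$, and the quotient is a smooth projective variety, nonempty in almost all characteristics. It has $q^{-\nu(d)}b_d$ points over $\FF_q$. As this count is a rational function of $q$, the Weil conjectures identify it with the polynomial whose coefficients are the even Betti numbers of the quotient; see \cite[Section 6]{Re1}. Thus $b_d(1)>0$.
\end{proof}

\subsection{Compatible gradings}

From now on $M$ and $N$ are those of Theorem \ref{th:arcs}, and we compute in $\cR$ modulo $(x^{M+1},y^{N+1})$. Choose integers $a>N$ and $b>M$ such that
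\[
\beta=b/a=\alpha+\delta,\qquad 0<\delta<N^{-2},
\]
and choose an irrational number $\rho$. On the circle $\mathbb R/b\mathbb Z$, let $\cA$ be the set of the $a$ points $\rho+j\beta$, and let $\cB$ be the set of the $b$ integer points. The segment $[u,v]$ runs forward from $u$ to $v$. For a segment $J$, we write $|J|$ for its length and $\cA(J)$, $\cB(J)$ for the numbers of points of $\cA$ and $\cB$ in it.

A \emph{grading} is a pair of functions $\omega\colon\cA\to\mathbb Z_{\ge0}$ and $\sigma\colon\cB\to\{0,1\}$. We write $\omega(J)$, $\sigma(J)$ for their sums over $J$, and $|\omega|$, $|\sigma|$ for their total sums. The \emph{weight} of the grading is
\[
x^{|\omega|}y^{|\sigma|}\prod_{u\in\cA}e_{\omega(u)} .
\]
A pair $(u,v)\in\cA\times\cB$ is a \emph{conflict} if every point $c\in[u,v]$ outside $\cA\cup\cB$ satisfies
\begin{equation}\label{conflict}
\omega([u,c])>\cB([u,c])\qquad\text{and}\qquad\sigma([c,v])>\cA([c,v]).
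\end{equation}
The grading is \emph{compatible} if it has no conflict.

Suppose $|\omega|\le M$ and $\omega(u)>0$. As $c$ moves forward from $u$, the number $\omega([u,c])-\cB([u,c])$ starts positive, drops only by unit steps, and is negative after a full turn. The \emph{$\omega$-shadow} of $u$ is the segment $J$ from $u$ to the point of $\cB$ where this number first vanishes. Thus $\omega(J)=\cB(J)$. If $u'\in J$, then the shadow of $u'$ is contained in $J$. So any two $\omega$-shadows are nested or disjoint, and their union contains exactly $|\omega|$ points of $\cB$.

If $|\sigma|\le N$ and $\sigma(v)=1$, we define the \emph{$\sigma$-shadow} $J$ of $v$ in the same way, moving backward until $\sigma(J)=\cA(J)$. These shadows are also nested or disjoint, and their union contains exactly $|\sigma|$ points of $\cA$. A pair $(u,v)$ is a conflict exactly when each of $u,v$ lies in the shadow of the other.

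Among the compatible gradings with $|\omega|\le M$ and $|\sigma|\le N$, let $\Phi$ be the total weight of those in which $\sigma$ is supported in the $\omega$-shadows. Let $\Psi$ be the total weight of those in which $\omega$ is supported in the $\sigma$-shadows.

\begin{lemma}\label{lem:two}
We have
\[
(1+y)^b\,\Phi\Big(\frac x{1+y},\,y\Big)=P(x)^a\,\Psi\Big(x,\,\frac y{P(x)}\Big).
\]
\end{lemma}

\begin{proof}
We show that both sides equal the total weight of all compatible gradings. Fix $\omega$ with $|\omega|\le M$. In any conflict $(u,v)$, the segment $[u,v]$ lies in the shadow of $u$, and \eqref{conflict} involves only this segment. So compatibility does not depend on the values of $\sigma$ at the $b-|\omega|$ points of $\cB$ outside the $\omega$-shadows. Summing over these values gives a factor $(1+y)^{b-|\omega|}$, and hence the left side. Fixing $\sigma$ instead, the $a-|\sigma|$ points of $\cA$ outside the $\sigma$-shadows give a factor $P(x)^{a-|\sigma|}$, and hence the right side.
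\end{proof}

\begin{lemma}\label{lem:slope}
In a compatible grading with $|\omega|\le M$ and $|\sigma|\le N$, every $\omega$-shadow $J$ has $\omega(J)>\alpha\sigma(J)$, and every $\sigma$-shadow $J$ has $\omega(J)\le\alpha\sigma(J)$. Consequently,
\[
\Phi\in1+\cR_+,\qquad \Psi\in1+\cR_0+\cR_- .
\]
\end{lemma}

\begin{proof}
Let $J=[u,v]$ be an $\omega$-shadow. By compatibility, the $\sigma$-shadows of points of $J$ avoid $u$, so they lie in $J\setminus\{u\}$. Adding over the maximal ones gives $\sigma(J)\le\cA(J)-1$. Hence
\[
\omega(J)=\cB(J)>|J|\ge\beta\,(\cA(J)-1)\ge\alpha\sigma(J).
\]
If $J$ is a $\sigma$-shadow, the same argument gives the first inequality in
\begin{equation}\label{chain}
\omega(J)\le\cB(J)-1<|J|<\beta\,\cA(J)=\beta\sigma(J)<\alpha\sigma(J)+\frac1N .
\end{equation}
Since $\omega(J)-\alpha\sigma(J)\in\frac1N\mathbb Z$, we get $\omega(J)\le\alpha\sigma(J)$. Summing over maximal shadows proves the last statement.
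\end{proof}

Let $\Psi_0$ be the component of $\Psi$ in $\cR_0$.

\begin{proposition}\label{pr:count}
We have $1+\Psi_0=\exp(\kappa H)$, where $\kappa=b-\alpha a>0$.
\end{proposition}

\begin{proof}
For an automorphism $S$ with $S(x)=x\xi$ and $S(y)=y\eta$, where $\xi,\eta$ are units, put $\widehat Sf=\xi^{-b}\eta^{-a}S(f)$. This is the action of $S$ on $x^{-b}y^{-a}f$, so $S\mapsto\widehat S$ respects composition. It also preserves the ideal $(x^{M+1},y^{N+1})$.

In Lemma \ref{lem:two}, replace $x$ by $T(x)$ and $y$ by $P(x)y$. By \eqref{T}, the result is
\[
\widehat T\Psi=P(x)^{-a}\,\Phi(x,P(x)y).
\]
The right side lies in $1+\cR_+$ by Lemma \ref{lem:slope}, and $\widehat T_+^{-1}$ preserves $1+\cR_+$. Thus $\widehat T_0\widehat T_-\Psi\in1+\cR_+$. On the other hand, $\widehat T_-\Psi\in1+\Psi_0+\cR_-$. Since $T_0$ fixes $\cR_0$ pointwise and preserves $\cR_-$,
\[
\widehat T_0\widehat T_-\Psi\in\exp(-\kappa H)(1+\Psi_0)+\cR_- .
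\]
Comparing the two descriptions gives $\exp(-\kappa H)(1+\Psi_0)=1$.
\end{proof}

\subsection{From gradings to arc diagrams}

\begin{lemma}\label{lem:arcs}
\leavevmode
\begin{enumerate}
\item Let $J$ be a $\sigma$-shadow of a grading counted by $\Psi$, with $\sigma(J)=n$ and $\omega(J)=m=\alpha n$. Then the nonzero values of $\omega$ on $J$ form the shape of a loaded arc diagram of size $(m,n)$.
\item Let $\lambda$ be the shape of a loaded arc diagram of size $(m,n)$, where $m=\alpha n$ and $n\le N$. For a suitable $\rho$, some grading counted by $\Psi_0$ has weight $e_\lambda x^my^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{chain} we have $\cB(J)=m+1$. After an integer rotation, $J=[u,m]$ with $-1<u<0$. The inequality $|J|<\beta n$ then gives $-n\delta<u<0$. The points of $\cA$ in $J$ are
\[
u_j=u+j\beta=j\alpha+(u+j\delta),\qquad 0\le j<n,
\]
where $0<|u+j\delta|<1/N$ and $j\alpha\in\frac1N\mathbb Z$. Hence the numbers $c_j=\lceil u_j\rceil$ form the marking $C$ with $s=\lfloor-u/\delta\rfloor$.

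Regard the $u_j$ as opening brackets and the points of $J$ with $\sigma=1$ as closing brackets. Since $J$ is a shadow, the brackets are balanced and $u_0$ is matched with $m$. If $u_j$ is matched with $l_j$, then $[u_j,l_j]$ is the shadow of $l_j$. The first inequality in \eqref{chain} reads
\begin{equation}\label{capacity}
\omega([u_j,l_j])\le l_j-c_j,\qquad 0\le j<n .
\end{equation}
Discard the indices with $l_j=c_j$; for them $\omega(u_j)=0$. For every other index $l_j\notin C$, because a closing bracket at $c_k$ directly follows $u_k$ and is matched with it. So the remaining intervals $[c_j,l_j]$ form an arc diagram.

Let the arc $[c_j,l_j]$ request $\omega(u_j)$ cells. By \eqref{capacity}, the arcs contained in a given arc, itself included, request no more cells than it has. We can therefore meet all requests, working from the inner arcs outward. As $\omega(J)=m$, every cell is used.

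(2) Let $s$ define the marking, and take an irrational $\rho$ with $-(s+1)\delta<\rho<-s\delta$. The points $u_j=\rho+j\beta$ satisfy $\lceil u_j\rceil=c_j$ for $j<n$, and $u_n>m$. If an arc starts at $c_j$, let $l_j$ be its right endpoint and $\omega(u_j)$ its load. Otherwise put $l_j=c_j$ and $\omega(u_j)=0$. Set $\sigma(l_j)=1$, and let all other values of $\omega$ and $\sigma$ be zero.

The pairs $(u_j,l_j)$ do not cross, so they form the bracket matching. The $\sigma$-shadows are thus the segments $[u_j,l_j]$. The first of these supports $\omega$, and \eqref{capacity} holds by the definition of a loading. Suppose $(u_j,v)$ were a conflict. Then $u_j$ lies in the shadow of $v$, so $l_j\in[u_j,v]$. For $c$ just before $l_j$, the first inequality in \eqref{conflict} contradicts \eqref{capacity}. Hence the grading is compatible, and its weight is $e_\lambda x^my^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:arcs}]
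Let $K$ be the length of $\bL$. By the Gale--Ryser theorem, $t^{\bL}$ occurs in $e_\lambda$ if and only if $\bL\preccurlyeq\lambda'$; see \cite[Sections I.6--I.7]{Ma}. All weights of gradings have nonnegative coefficients, so no cancellation occurs in $\Psi_0$.

Assume (2). Then $\bL=\bL_1+\dots+\bL_p$, where $t^{\bL_r}$ occurs in $e_{\lambda^r}$ and $\lambda^r$ is the $r$th shape. By Lemma \ref{lem:arcs}(2) and Proposition \ref{pr:count}, the monomial $t^{\bL_r}x^{\alpha n_r}y^{n_r}$ occurs in $\exp(\kappa H)$. So $(n_r;\bL_r)$ is a sum of tight types of slope $\alpha$. Hence so is $(N;\bL)$, which proves (1).

Assume (1), and write $(N;\bL)$ as a sum of indecomposable tight types of slope $\alpha$. For each summand $d$, the coefficient of $\bx^d$ in $\exp(\kappa H)$ is $\kappa h_d>0$. So $\bx^d$ occurs in the weight of a grading counted by $\Psi_0$. By Lemma \ref{lem:slope}, every maximal $\sigma$-shadow $J$ of this grading has $\omega(J)=\alpha\sigma(J)$. By Lemma \ref{lem:arcs}(1), its weight is a product of terms $e_\mu x^{\alpha n}y^n$, where $\mu$ is the shape of a loaded diagram of size $(\alpha n,n)$. Multiplying over all summands gives diagrams as in (2) with $t^{\bL}$ occurring in $e_\lambda$.
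\end{proof}

\section{Examples and maximal TFF sequences}\label{S5}

\begin{example}\label{ex:family}
Let $N\ge2$ and $M=2N-1$. We claim that a partition $\bL$ of $M$ belongs to $\TFF(2-1/N,N)$ if and only if $L_1+L_2\le N$. Necessity is part of \cite[Theorem 3.3]{BLR}.

The marking is $\{0,2,\dots,2N-2\}$. For $1\le p\le N/2$, take the $p$ nested arcs $[2j,M-2j]$, $0\le j<p$, and the $N-2p$ short arcs $[2i,2i+1]$, $p\le i<N-p$. Give each short arc its own cell. Each of the outer $p-1$ nested arcs is the innermost arc over exactly four cells, and the other $N-2p+3\ge3$ cells lie under all $p$ nested arcs. So we can load the nested arcs with loads that differ by at most one. Then
\[
\lambda'=(N-p,p,\dots,p,r),\qquad 0\le r<p .
\]
This partition majorizes every $\bL$ with $L_1\le N-p$ and $L_2\le p$. Taking $p=\min(N-L_1,\lfloor N/2\rfloor)$ proves the claim. The first and third partial sums show that these $\lfloor N/2\rfloor$ partitions are pairwise incomparable, so they are the maximal elements.

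For $N=6$ and $p=2$ we get the following diagram, with the marked points filled in.
\begin{center}
\begin{tikzpicture}[scale=.7]
\draw (0,0)--(11,0);
\foreach \k/\l in {0/11,2/9,4/5,6/7} {\draw (\k,0) to[out=60,in=120] (\l,0);}
\foreach \k in {0,2,4,6,8,10} {\filldraw (\k,0) circle (3pt) node[below=3pt] {\small $\k$};}
\foreach \k in {1,3,5,7,9,11} {\filldraw[fill=white] (\k,0) circle (3pt) node[below=3pt] {\small $\k$};}
\end{tikzpicture}
\end{center}
Here $\lambda=(5,4,1,1)$ and $\lambda'=(4,2,2,2,1)$. This is the first sequence that the recursive methods of \cite{BLR} miss. For $N=8$ and $p=3$ we get $(5,3,3,3,1)$. It should replace the smaller sequence $(5,3,3,2,2)$ in the table of \cite{BLR}.
\end{example}

\begin{example}\label{ex:gcd}
Diagrams with $\gcd(m,n)>1$ cannot be left out of Theorem \ref{th:arcs}. Take $(m,n)=(33,18)$, the marking $c_j=\lceil11j/6\rceil$, and the arcs
\begin{gather*}
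[0,33],\ [2,7],\ [4,5],\ [8,31],\ [10,29],\ [11,20],\\
[13,18],\ [15,16],\ [21,27],\ [22,23],\ [24,25].
\end{gather*}
Assigning each cell to the innermost arc over it gives $\lambda=(5,4^6,1^4)$. Hence $(11,7,7,7,1)\in\TFF(11/6,18)$.

Suppose this type were a sum of two tight types of slope $11/6$, necessarily in dimensions $6$ and $12$. In each summand any two ranks add up to at most the dimension. Since $11+7=18$, the smaller summand is $(6;6-u,u,u,u,5-2u)$, and $0\le5-2u\le1$ forces $u=2$. The larger one is then $d=(12;7,5,5,5,0)$. But $d'=(5;3,2,2,2,0)$ is tight by Example \ref{ex:family}, has smaller slope, and $\langle d,d'\rangle=1$. This contradicts Lemmas \ref{lem:witness} and \ref{lem:bezout}.
\end{example}

\begin{remark}
In the two diagrams listed explicitly above, each cell is assigned to the innermost arc over it. We do not know whether such loadings always suffice in Theorem \ref{th:arcs}.
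\end{remark}

Bownik, Luoto and Richmond \cite[Theorem 3.4]{BLR} found four families of bounds $\alpha$ for which there is only one maximal TFF sequence, and conjectured that there are no others. This turns out to follow from their dualities.

\begin{theorem}\label{th:unique}
Let $\alpha>1$ and $\alpha N\in\mathbb N$. The set $\TFF(\alpha,N)$ has exactly one maximal element if and only if $\alpha$ equals $n$, $n+\frac12$, $1+\frac1n$ or $1+\frac2{2n-1}$ for some $n\in\mathbb N$.
\end{theorem}

\begin{proof}
For $a,b\ge1$ write $\cT(a,b)=\TFF(1+b/a,a)$ and $g=\gcd(a,b)$. This set is finite and nonempty, so a unique maximal element is a greatest element. The four families together say that $\min(a,b)\le2g$, and in that case a greatest element exists by \cite[Theorem 3.4]{BLR}.

Naimark duality gives $\cT(a,b)=\cT(b,a)$. A projection of rank $a$ on $\mathbb R^a$ is the identity, so the elements of $\cT(a,a+b)$ with first entry $a$ are the sequences $(a,\bL)$ with $\bL\in\cT(a,b)$. Hence a greatest element of $\cT(a,a+b)$ must be $(a,\bL)$ with $\bL$ greatest in $\cT(a,b)$.

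Suppose that $\cT(a,b)$ has a greatest element, where $3g\le a\le b$ and $a+b$ is as small as possible. Then $a<b$, and $\cT(a,b-a)$ has a greatest element. By minimality, $a=ng$ and $b-a=cg$, with $c\in\{1,2\}$, $n\ge3$ and $\gcd(n,c)=1$. By \cite[Theorem 3.4]{BLR}, the greatest element of $\cT(ng,cg)$ has $n+1$ parts if $c=1$, and $(n+5)/2$ parts if $c=2$. So the greatest element of $\cT(a,b)$ has at least five parts, and therefore so does every element.

However, $\cT(ng,(n+c)g)$ contains a sequence with at most four parts. For $n=1$, take $c+2$ copies of the identity on $\mathbb R^g$. To pass from $n$ to $n+c$, apply Naimark duality, pad with zeros to four projections, and replace each $P_i$ by $\mathbf I-P_i$. This contradiction proves the theorem.
\end{proof}

\end{document}
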